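# Topological complexity of aspherical spaces without joins or nerves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber, Grant, Lupton and Oprea proved that the topological complexity of a finite $K(\pi,1)$ is the least $k$ for which the canonical map $E(\pi\times\pi)\to E_{\mathcal D}(\pi\times\pi)$ deforms equivariantly into the $k$-skeleton. We give a short proof that writes the deformation down. Each motion planning rule pushes the map towards a vertex. A complete push lands in the $0$-skeleton, and any push raises the skeletal dimension by at most one. So $k+1$ rules bring the map into the $k$-skeleton.

## 1. Introduction

### The theorem

Let $X$ be a finite connected aspherical CW complex with fundamental group $\pi$, and let $I=[0,1]$. A *rule* on an open set $U\subset X\times X$ is a continuous map $s\colon U\to X^I$ such that $s(x,y)$ is a path from $x$ to $y$. Farber's *topological complexity* $\mathrm{TC}(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets that admit rules.

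Put $G=\pi\times\pi$. Let $\mathcal D$ be the smallest set of subgroups of $G$ that contains the trivial subgroup and the diagonal $\Delta$, and is closed under conjugation and pairwise intersection.

A $G$-CW complex is built from cells $G/H\times D^n$. A *classifying space* $E=E_{\mathcal D}G$ is a $G$-CW complex with stabilisers in $\mathcal D$ that has the following universal property: every $G$-CW complex with stabilisers in $\mathcal D$ has a $G$-map to $E$, unique up to $G$-homotopy. Using only the trivial subgroup defines $EG$. In particular there is a *canonical map* $EG\to E$.

**Theorem** (Farber–Grant–Lupton–Oprea [5, Theorems 3.3 and 3.1]). *For any models of $EG$ and $E=E_{\mathcal D}G$, and any $k\ge 0$, the following are equivalent.*

- **(a)** $\mathrm{TC}(X)\le k$.
- **(b)** *The canonical map $EG\to E$ is $G$-homotopic to a map into the skeleton $E^{(k)}$.*
- **(c)** *The canonical map factors, up to $G$-homotopy, through a $G$-CW complex of dimension at most $k$.*

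### Earlier proofs

The proofs I know follow one of two routes.

*Joins.* The original proof [5] has three stages.

1. It identifies $\mathrm{TC}(X)$ with an invariant $\mathrm{TC}^{\mathcal D}(X)$ defined by fundamental groups, and then with the sectional category of a covering. This uses the homotopy theory of ANRs and the classification of maps into a $K(\pi,1)$.
2. It applies Schwarz's theorem on fibrewise joins and converts sections into equivariant maps to $\pi*\dots*\pi$.
3. It computes the fixed sets of these joins, shows that the infinite join is a model for $E$, and applies the equivariant Whitehead theorem and cellular approximation.

Farber and Oprea [6] extend this proof to sequential topological complexity. Błaszczyk, Carrasquel-Vera and Espinosa Baro [1, Theorem 1.1] give a concise version of stages 2 and 3 for arbitrary subgroup inclusions.

*Nerves.* Capovilla, Löh and Moraschini [2, §7] prove the corresponding statement for the category of a space relative to a family of subgroups. They work with equivariant simplicial complexes and the equivariant nerve of a lifted cover, as in Löh and Sauer [8]. To reach $\mathrm{TC}$, this route still needs the equality $\mathrm{TC}=\mathrm{TC}^{\mathcal D}$ from stage 1.

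In related work, Espinosa Baro [4, Theorem 2.5] expresses $\mathrm{TC}(X)$ as an equivariant genus. Jauhari and Knudsen [7] prove the theorem without the finiteness hypothesis.

### What is new

The contribution is the proof. Its central step, Lemma 2, deforms the given map inside the given model $E$ by applying one formula $k+1$ times. I have not seen this argument used for the theorem.

No join, nerve or other simplicial complex is constructed, so there are no stabilisers or fixed sets of such a complex to analyse. The proof does not use $\mathrm{TC}^{\mathcal D}$, ANRs, Schwarz's theorem, or any form of Whitehead's theorem.

The ingredients are classical. Running a homotopy for a time given by a cutoff function is a standard device, as in Dold [3]. Lemma 1 is a direct, local form of the genus description in [4]. Lemma 3 is the usual argument that category is at most dimension, carried out equivariantly.

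Besides homotopy lifting for coverings and partitions of unity, we use two textbook facts about a discrete group $\Gamma$ (see [10]). Both are also used in [5]. Section 3 proves the cases we need.

- **(F1)** A free contractible $\Gamma$-CW complex is a model for $E\Gamma$.
- **(F2)** A $\Gamma$-map of $\Gamma$-CW complexes is $\Gamma$-homotopic to a cellular one. Two $\Gamma$-homotopic cellular $\Gamma$-maps are joined by a cellular $\Gamma$-homotopy.

## 2. The proof

Let $p\colon\tilde X\to X$ be the universal cover, and put
$$Y=\tilde X\times\tilde X,\qquad q=p\times p\colon Y\to X\times X=Y/G .$$
By (F1), $Y$ is a model for $EG$. Any two models are $G$-homotopy equivalent, so we may take $EG=Y$.

Let $G$ act on the discrete set $\pi$ by $(a,b)\cdot\gamma=a\gamma b^{-1}$. The stabilisers are the conjugates of $\Delta$. Hence they lie in $\mathcal D$, and every member of $\mathcal D$ fixes a point of $\pi$.

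A *label* on an invariant open subset $V$ of a $G$-space is a locally constant $G$-map $V\to\pi$. Labels pull back along $G$-maps.

**Lemma 1.** *An open set $U\subset X\times X$ has a rule if and only if $q^{-1}(U)$ has a label.*

*Proof.* Given a rule $s$, lift the path $s(px,py)$ to a path starting at $x$. The lift ends at $\lambda(x,y)\,y$ for a unique $\lambda(x,y)\in\pi$. By homotopy lifting this endpoint is continuous in $(x,y)$, so $\lambda$ is locally constant. The lift starting at $ax$ ends at
$$a\lambda(x,y)\,y=\bigl(a\lambda(x,y)b^{-1}\bigr)\,by .$$
Thus $\lambda(ax,by)=a\lambda(x,y)b^{-1}$, and $\lambda$ is a label.

Conversely, let $\lambda$ be a label. The diagonal action of $\pi$ on $Y$ is free. By (F1) there is therefore a $\pi$-homotopy $\sigma\colon Y\times I\to\tilde X$ from the first projection to the second. Consider the map
$$(x,y,t)\longmapsto p\,\sigma\bigl(x,\lambda(x,y)y,t\bigr)$$
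on $q^{-1}(U)\times I$. Replacing $(x,y)$ by $(ax,by)$ multiplies both $x$ and $\lambda(x,y)y$ by $a$, so the value does not change. The map therefore descends to $U\times I$. As $t$ varies it runs from $px$ to $py$, so it is a rule. ∎

**Lemma 2.** *Suppose that $X\times X$ is covered by open sets $U_0,\dots,U_k$ and that each $V_i=q^{-1}(U_i)$ has a label $\lambda_i$. Then every $G$-map $f\colon Y\to E$ is $G$-homotopic to a map into $E^{(k)}$.*

*Proof.* The $G$-CW complexes $\pi$ and $\pi\times E$ have stabilisers in $\mathcal D$. The universal property and (F2) give a $G$-map $v\colon\pi\to E^{(0)}$. They also give a cellular $G$-homotopy $h\colon\pi\times E\times I\to E$ from $(\gamma,z)\mapsto z$ to $(\gamma,z)\mapsto v(\gamma)$. Thus
$$h(\gamma,z,0)=z,\qquad h(\gamma,z,1)\in E^{(0)},\qquad h\bigl(\pi\times E^{(n)}\times I\bigr)\subset E^{(n+1)}. \tag{1}$$

Choose a partition of unity $(\varphi_i)$ on $X\times X$ with $\operatorname{supp}\varphi_i\subset U_i$, and put $t_i=(\varphi_i/\max_j\varphi_j)\circ q$. Each $t_i\colon Y\to I$ is invariant and has closed support contained in $V_i$. At every point of $Y$, some $t_i$ equals $1$.

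For a $G$-map $g\colon Y\to E$, define its *$i$-th push* by
$$
(P_ig)(w)=\begin{cases}h\bigl(\lambda_i(w),\,g(w),\,t_i(w)\bigr), & w\in V_i,\\[2pt] g(w), & w\notin\operatorname{supp}t_i.\end{cases}
$$
The two domains are open and cover $Y$, and the formulas agree on the overlap. So $P_ig$ is a continuous $G$-map. Replacing $t_i(w)$ by $\tau t_i(w)$, for $\tau\in I$, gives a $G$-homotopy from $g$ to $P_ig$.

Hence $f$ is $G$-homotopic to $f'=P_k\cdots P_1P_0f$. Given $w\in Y$, choose $i$ with $t_i(w)=1$. By (1), the push $P_i$ puts the value at $w$ in $E^{(0)}$, and each of the remaining $k-i$ pushes moves it up by at most one skeleton. Therefore $f'(w)\in E^{(k-i)}\subset E^{(k)}$. ∎

**Lemma 3.** *Let $L$ be a $G$-CW complex of dimension at most $k$, each of whose stabilisers fixes a point of $\pi$. Then $L$ is covered by $k+1$ invariant open sets with labels.*

*Proof.* Use induction on $k$, starting with $k=-1$ and $L=\emptyset$.

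The union $W$ of the open $k$-cells is invariant and open. It is a disjoint union of pieces $G/H\times\operatorname{int}D^k$. On each piece choose $\gamma\in\pi$ fixed by $H$, and use the label $(gH,u)\mapsto g\cdot\gamma$.

The complement of the centres of the $k$-cells is also invariant and open. Radial projection retracts it equivariantly onto $L^{(k-1)}$. Along this retraction, pull back the $k$ labelled sets that cover $L^{(k-1)}$ by induction. Together with $W$, they cover $L$. ∎

**Proof of the theorem.**

(a)⇒(b). Apply Lemma 1 and then Lemma 2.

(b)⇒(c). The map factors through $E^{(k)}$.

(c)⇒(a). Let $Y\to L\to E$ be $G$-maps with $\dim L\le k$. Each stabiliser of $L$ is contained in a stabiliser of $E$, so it fixes a point of $\pi$. Pull the cover of Lemma 3 back to $Y$. This gives $k+1$ invariant open sets with labels, and they are the preimages of open sets covering $X\times X$. By Lemma 1 each of these has a rule. ∎

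## 3. The two standard facts

Our uses of (F1) and (F2) reduce to one induction over cells, which we include for completeness.

Let $(K,A)$ be a $\Gamma$-CW pair and $Z$ a $\Gamma$-CW complex. Suppose that, for each stabiliser $H$ of $K$, the fixed subcomplex $Z^H$ is nonempty and every map from a sphere to $Z^H$ is null-homotopic. *Then every $\Gamma$-map $A\to Z$ extends to a $\Gamma$-map $K\to Z$, which can be chosen cellular if the given map is cellular.*

To see this, extend over the cells $\Gamma/H\times D^n$ in order of dimension. For $n=0$, choose a vertex of $Z^H$. For $n>0$, an equivariant extension amounts to extending a map $S^{n-1}\to Z^H$ over $D^n$, which is possible by hypothesis. In the cellular case the boundary lies in the $(n-1)$-skeleton. Ordinary cellular approximation then moves the disc, relative to its boundary, into the $n$-skeleton of $Z^H$.

For (F1), let $Z$ be free and contractible. Apply the statement to the pairs $(K,\emptyset)$ and $(K\times I,K\times\partial I)$ with $K$ free.

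We used (F2) only to obtain $v$ and $h$. For $Z=E$ and $H\in\mathcal D$, the hypothesis on $Z^H$ follows from the universal property applied to $G/H$ and to $G/H\times S^{n-1}$. The pair $(\pi,\emptyset)$ then gives $v$, and the pair $(\pi\times E\times I,\ \pi\times E\times\partial I)$ gives $h$.

## 4. Consequences

The join criterion and the two Bredon cohomology bounds of [5] follow quickly. None of them was used above.

**The join criterion** [5, Theorem 2.1]. *$\mathrm{TC}(X)\le k$ if and only if there is a $G$-map from $EG$ to the join $J$ of $k+1$ copies of $\pi$.*

The join $J$ is a $k$-dimensional $G$-CW complex whose stabilisers fix points of $\pi$. So Lemmas 3 and 1 give "if". For "only if", take labels from Lemma 1 and use the map $w\mapsto\sum_i\varphi_i(qw)\lambda_i(w)$, in the notation of Lemma 2. It is continuous because, near each point, it takes values in a single closed simplex and has continuous coordinates.

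**The upper bound** [5, Corollary 3.5.1]. *$\mathrm{TC}(X)\le\max\{3,\mathrm{cd}_{\mathcal D}G\}$, where $\mathrm{cd}_{\mathcal D}$ is Bredon cohomological dimension.*

As in [5], we use the Eilenberg–Ganea theorem for families [9, Theorem 5.2]. It states that $E_{\mathcal D}G$ has a model of dimension at most $\max\{3,\mathrm{cd}_{\mathcal D}G\}$. Apply (b)⇒(a) to this model.

**The lower bound** [5, Theorem 4.1]. *If the canonical map induces a nonzero homomorphism $H^n_{\mathcal D}(E;\underline M)\to H^n_{\mathcal D}(EG;\underline M)$ for some Bredon module $\underline M$, then $\mathrm{TC}(X)\ge n$.*

Otherwise, by (a)⇒(b), this homomorphism would factor through $H^n_{\mathcal D}(E^{(n-1)};\underline M)=0$.

## References

1. Z. Błaszczyk, J. G. Carrasquel-Vera, A. Espinosa Baro, *On the sectional category of subgroup inclusions and Adamson cohomology theory*, J. Pure Appl. Algebra 226 (2022). arXiv:2012.11912.
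2. P. Capovilla, C. Löh, M. Moraschini, *Amenable category and complexity*, Algebr. Geom. Topol. 22 (2022). arXiv:2012.00612.
3. A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963), 223–255.
4. A. Espinosa Baro, *Sectional category of subgroup inclusions and sequential topological complexities of aspherical spaces as $\mathcal A$-genus*. arXiv:2502.06670.
5. M. Farber, M. Grant, G. Lupton, J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019). arXiv:1711.10132. Numbering follows the arXiv version.
6. M. Farber, J. Oprea, *Higher topological complexity of aspherical spaces*, Topology Appl. 258 (2019). arXiv:1902.10696.
7. E. Jauhari, B. Knudsen, *Motion planning invariants and families of subgroups*. arXiv:2609.30579.
8. C. Löh, R. Sauer, *Bounded cohomology of amenable covers via classifying spaces*, Enseign. Math. 66 (2020). arXiv:1910.11716.
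9. W. Lück, *Survey on classifying spaces for families of subgroups*, in Infinite Groups: Geometric, Combinatorial and Dynamical Aspects, Progr. Math. 248, Birkhäuser, 2005, 269–322.
10. T. tom Dieck, *Transformation Groups*, de Gruyter Studies in Mathematics 8, 1987.
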